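\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{}[section]
\newcommand{\claim}[2]{\bigskip\noindent\textit{(#1) #2}\par\bigskip\noindent}

\begin{document}

\title{Hitting all maximum stable sets in graphs with no induced subdivided star, double star or star forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta(G)$ be the least number of vertices needed to meet every maximum stable set of a graph $G$. Hajebi, Li and Spirkl \cite{HLS} conjectured that for every forest $H$, the graphs with no induced copy of $H$ have $\eta$ bounded by a function of their clique number. They proved this for the five-vertex path, and left it open for trees of diameter three and for the disjoint union of two stars. We settle both of these cases, the second for any number of stars and with a polynomial bound. We also prove the conjecture for every star with each edge subdivided once, which contains their theorem. Finally, we show that these results do not extend to all trees of radius two.
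\end{abstract}

\section{Introduction}

Our graphs are finite and non-null, and have neither loops nor parallel edges. Let $G$ be a graph. We write $G[X]$ for the subgraph induced on $X\subseteq V(G)$, and call $G$ \textit{$H$-free} when none of its induced subgraphs is isomorphic to $H$. The clique number and chromatic number of $G$ are $\omega(G)$ and $\chi(G)$. A \textit{maximum stable set} is a largest set of pairwise non-adjacent vertices. A \textit{hitting set} is a set of vertices that meets every maximum stable set, and $\eta(G)$ is the size of a smallest hitting set.

For a vertex $v$, let $N(v)$ be its set of neighbors and $N[v]=N(v)\cup\{v\}$. For $Y\subseteq V(G)$, let $N(Y)$ be the set of vertices with a neighbor in $Y$, and $N[Y]=N(Y)\cup Y$. Two sets are \textit{anticomplete} if they are disjoint and no edge joins them. A set $X$ is \textit{connected} if $G[X]$ is, and a vertex outside $X$ is \textit{mixed on $X$} if it has both a neighbor and a non-neighbor in $X$.

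Three families of forests will concern us. For $r\geq 1$:
\begin{itemize}
\item the \textit{subdivided star} $S_r$ arises from $K_{1,r}$ by subdividing each edge once, so that $S_2$ is the five-vertex path $P_5$;
\item the \textit{double star} $D_r$ consists of two adjacent vertices, each adjacent to $r$ leaves; and
\item $F_r$ is the disjoint union of $r$ copies of $K_{1,r}$.
\end{itemize}
Each tree of diameter three is an induced subgraph of some $D_r$. Each \textit{star forest}, that is, each disjoint union of stars, is an induced subgraph of some $F_r$.

The study of $\eta$ goes back to Bollob\'as, Erd\H{o}s and Tuza (see \cite{Alon}). A class of graphs is \textit{$\eta$-bounded} if there is a function $f$ with $\eta(G)\leq f(\omega(G))$ for all its members $G$, and \textit{polynomially $\eta$-bounded} if $f$ can be taken to be a polynomial. Hajebi, Li and Spirkl \cite{HLS} introduced these notions, and proposed an analogue of the Gy\'arf\'as--Sumner conjecture:

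\begin{theorem}[Conjecture]\label{conj}
For every forest $H$, the class of $H$-free graphs is $\eta$-bounded.
\end{theorem}

\noindent They conjectured further that the bound is always polynomial. Their main result is:

\begin{theorem}\label{P5}
The class of $P_5$-free graphs is $\eta$-bounded.
\end{theorem}

They also verified \ref{conj} for a star together with isolated vertices, and for a star with one edge subdivided once. Later, Ai, Liu, Xu and Zhou \cite{ALXZ} showed:

\begin{theorem}\label{matching}
For every $t$, the class of graphs with no induced matching of size $t$ is polynomially $\eta$-bounded.
\end{theorem}

More is known for the chromatic number. We will need the next statement, whose first part is due to Kierstead and Penrice \cite{KP}, and whose second part is due to Scott, Seymour and Spirkl \cite{SSS}.

\begin{theorem}\label{chi}
Let $H$ be a forest.
\begin{enumerate}
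\item If $H$ is a tree of radius at most two, there is a function $f$ such that $\chi(G)\leq f(\omega(G))$ for every $H$-free graph $G$.
\item If $H$ is a star forest, the same holds with $f$ a polynomial.
\end{enumerate}
\end{theorem}

Comparing \ref{conj} with these facts, Hajebi, Li and Spirkl pointed out that it was open for trees of radius two, already for trees of diameter three, and also for the disjoint union of two stars. We prove the following three results.

\begin{theorem}\label{mainS}
For every $r$, the class of $S_r$-free graphs is $\eta$-bounded.
\end{theorem}

\begin{theorem}\label{mainD}
For every tree $H$ of diameter three, the class of $H$-free graphs is $\eta$-bounded.
\end{theorem}

\begin{theorem}\label{mainF}
For every star forest $H$, the class of $H$-free graphs is polynomially $\eta$-bounded.
\end{theorem}

Thus \ref{P5} is the case $r=2$ of \ref{mainS}, and \ref{matching} is a special case of \ref{mainF}, although the exponent in \cite{ALXZ} is much better than ours. The bounds we obtain in \ref{mainS} and \ref{mainD} are not polynomial.

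It is natural to hope for a common generalization covering all trees of radius two, but there is none. Let $T_0$ be the ten-vertex rooted tree whose root has four children, and in which these four have $2$, $2$, $1$ and $0$ children respectively. Then \ref{conj} fails for $T_0$:

\begin{theorem}\label{mainT}
For every $b$ there is a triangle-free $T_0$-free graph $G$ with $\eta(G)>b$.
\end{theorem}

Our starting point is the observation on which Chudnovsky and Maceli \cite[2.4]{CM} base their search for simplicial vertices: in a $P_5$-free graph, no vertex is mixed on two anticomplete connected sets. (It is used in \cite{HLS} as well.) In an $S_r$-free graph the same is true with $r$ sets in place of two. So if a vertex $u$ has neighbors in many anticomplete connected pieces, then almost all of these pieces lie inside $N(u)$, where the clique number is smaller, and we can hope to apply induction. A given graph need not have any such pieces. We create them, or a good enough substitute, by covering the maximum stable sets with a bounded number of induced subgraphs that are locally sparse.

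For this we combine the container argument of Kleitman and Winston \cite{KW} with the standard device of approximating neighborhoods by means of Haussler's packing lemma \cite{Haussler}. Containers were first applied to hitting sets, as far as we know, by Alon \cite{Alon}, and VC-dimension and random sampling are the tools of \cite{ALXZ}. The maximum stable sets of the graphs in \ref{mainF} can have unbounded VC-dimension, as an induced matching shows, and so we work with neighborhoods instead.

The plan is as follows. In Section 2 we construct the containers. Sections 3, 4 and 5 contain the proofs of \ref{mainS}, \ref{mainD} and \ref{mainF} respectively, and Section 6 contains the construction for \ref{mainT}.

\section{Containers}

The goal of this section is \ref{container}, which allows us to pass to a sparse induced subgraph while changing $\eta$ by a bounded factor. Whenever a graph is $c$-colorable, we fix a partition of its vertex set into stable sets $C_1,\dots,C_c$, its \textit{color classes}. In such a graph any $cr$ vertices include a stable set of size $r$.

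We begin with two simple facts.

\begin{theorem}\label{basic}
Let $I$ be a maximum stable set of a $c$-colorable graph $G$.
\begin{enumerate}
\item $I$ meets $N[v]$ for every vertex $v$, and so $\eta(G)\leq |N[v]|$.
\item $|I\cap N[X]|\geq |X|/c$ for every $X\subseteq V(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
There is a stable set $S\subseteq X$ with $|S|\geq |X|/c$. The set $(I\setminus N[X])\cup S$ is stable, and so $|I\cap N[X]|\geq |S|$. This gives \ref{basic}.2, and the case $X=\{v\}$ gives \ref{basic}.1.
\end{proof}

\begin{theorem}\label{private}
Let $A,B$ be disjoint sets of vertices of a graph, and let $t\geq 0$ be an integer. Then there is $Y\subseteq A$ such that
\begin{itemize}
\item every vertex of $A$ has at most $t$ neighbors in $B\setminus N(Y)$, and
\item every $y\in Y$ has more than $t$ neighbors in $B\setminus N(Y\setminus\{y\})$.
\end{itemize}
\end{theorem}

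\begin{proof}
Among the sets $Y\subseteq A$ that maximize $|N(Y)\cap B|-t|Y|$, take a minimal one. Adding a vertex does not increase this quantity, which is the first assertion. Removing a vertex decreases it, which is the second.
\end{proof}

\noindent We call the neighbors of $y$ in the second assertion its \textit{private neighbors}.

A family $\mathcal F$ of sets \textit{shatters} a set $Z$ if every subset of $Z$ equals $F\cap Z$ for some $F\in\mathcal F$. Haussler \cite{Haussler} proved:

\begin{theorem}\label{haussler}
Let $h\geq 1$ and $0<\varepsilon\leq 1$. Let $\mathcal F$ be a family of subsets of a finite set $B$ that shatters no set of size greater than $h$, and suppose that any two members of $\mathcal F$ differ in more than $\varepsilon|B|$ elements. Then $|\mathcal F|\leq e(h+1)(2e/\varepsilon)^h$.
\end{theorem}

We use it in the following form.

\begin{theorem}\label{reps}
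Let $H$ be a forest with $h$ vertices, let $A,B$ be disjoint stable sets of an $H$-free graph, and let $0<\varepsilon\leq 1$. Then there is $A_0\subseteq A$ with $|A_0|\leq (30/\varepsilon)^h$ such that for every $y\in A$ there is $y_0\in A_0$ for which $N(y)\cap B$ and $N(y_0)\cap B$ differ in at most $\varepsilon|B|$ vertices.
\end{theorem}

\begin{proof}
Suppose that the sets $N(y)\cap B$, for $y\in A$, shatter a set $Z\subseteq B$ of size $h$. Identify $Z$ with $V(H)$, and let $(H_1,H_2)$ be a bipartition of $H$. For each $x\in H_1$ choose $y_x\in A$ whose neighbors in $Z$ are exactly $x$ and the neighbors of $x$ in $H$. The vertices $y_x$ are distinct, and together with $H_2$ they induce a copy of $H$, a contradiction.

Now let $A_0$ be a maximal subset of $A$ whose members have neighborhoods in $B$ pairwise differing in more than $\varepsilon|B|$ vertices. Since $e(h+1)\leq (2e)^h$ and $4e^2<30$, the bound follows from \ref{haussler}.
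\end{proof}

Let $W\subseteq V(G)$ and $\delta>0$. A \textit{$(W,\delta)$-container} for a stable set $I$ is a set $L$ with $I\subseteq L\subseteq V(G)$ such that every vertex of $L$ has at most $\delta|W|$ neighbors in $I\cap W$.

\begin{theorem}\label{container}
For every forest $H$, every integer $c\geq 1$ and every $\delta\in(0,1]$ there is a number $\kappa\geq 1$ with the following property. If $G$ is $c$-colorable and $H$-free, and $W\subseteq V(G)$, then there are a maximum stable set $I$ of $G$ and a $(W,\delta)$-container $L$ for $I$ such that $\eta(G)\leq \kappa\,\eta(G[L])$.
\end{theorem}

\begin{proof}
Put $h=|V(H)|$, $\beta=\delta/3$ and $\varepsilon=\beta^2$. Apply \ref{reps} to $C_a$ and $C_b\cap W$ for all distinct colors $a,b$. Approximating each neighborhood separately in each color class, we obtain a family $\mathcal N$ of at most $c(30/\varepsilon)^{hc}$ subsets of $W$ such that, for every vertex $y$, the set $N(y)\cap W$ differs from some member of $\mathcal N$ in at most $\varepsilon|W|$ vertices.

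Let $\mathcal U$ consist of all sets obtained from $W$ by removing the union of at most $1/\beta$ members of $\mathcal N$. Then $|\mathcal U|\leq\kappa$ for some $\kappa$ depending only on $h$, $c$ and $\delta$. For $U\in\mathcal U$, let $L_U$ be the set of all vertices of $G$ with at most $2\beta|W|$ neighbors in $U$.

\claim{1}{For every stable set $I$ there is $U\in\mathcal U$ such that $L_U$ is a $(W,\delta)$-container for $I$.}
Start with $F=\emptyset$. As long as some vertex of $I$ has more than $\beta|W|$ neighbors in $W\setminus N(F)$, add such a vertex to $F$. At the end $|F|\leq 1/\beta$. The set $U_0=W\setminus N(F)$ includes $I\cap W$, and differs from some $U\in\mathcal U$ in at most $\varepsilon|W|/\beta=\beta|W|$ vertices. Every vertex of $I$ has at most $\beta|W|$ neighbors in $U_0$, and so $I\subseteq L_U$. Every vertex of $L_U$ has at most $3\beta|W|$ neighbors in $U_0$. Thus (1) holds.

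\bigskip

Consider those sets $L_U$ that are containers for some maximum stable set of $G$, and choose a smallest hitting set of $G[L_U]$ for each of them. A maximum stable set of $G$ that lies in $L_U$ is also a maximum stable set of $G[L_U]$. Hence, by (1), the union of the chosen sets is a hitting set of $G$. Taking $L$ to be one of these sets $L_U$ with $\eta(G[L_U])$ largest, we obtain \ref{container}.
\end{proof}

\section{Subdivided stars}

In this section we prove \ref{mainS}. The first step is to extend the observation of \cite{CM}, with the same proof.

\begin{theorem}\label{mixed}
In an $S_r$-free graph, no vertex is mixed on $r$ pairwise anticomplete connected sets.
\end{theorem}

\begin{proof}
If $u$ is mixed on a connected set, then that set contains an edge with exactly one end adjacent to $u$. One such edge from each of the $r$ sets, together with $u$, induces $S_r$.
\end{proof}

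Write $B_j(v)$ for the set of vertices at distance at most $j$ from $v$. For the rest of the section fix $r,c\geq 1$, and put $R=c^2r$ and $\theta=2R$. From \ref{mixed} it follows that balls are covered by few neighborhoods:

\begin{theorem}\label{balls}
Let $v$ be a vertex of a $c$-colorable $S_r$-free graph, and let $j\geq 0$. Then there is $Y\subseteq B_j(v)$ with $|Y|\leq R^j$ and $B_{j+1}(v)\subseteq N[Y]$.
\end{theorem}

\begin{proof}
For $j=0$ take $Y=\{v\}$. Let $j=1$. For distinct colors $a,b$, apply \ref{private} with $t=0$ to $N(v)\cap C_a$ and $C_b\setminus N[v]$, obtaining a set $Y_{ab}$. Join each member of $Y_{ab}$ to one of its private neighbors. These edges are pairwise anticomplete and $v$ is mixed on each of them, and so $|Y_{ab}|<r$ by \ref{mixed}. Now $v$ and the sets $Y_{ab}$ together form the required set.

In general, if $B_{j+1}(v)\subseteq N[Y]$, then $B_{j+2}(v)\subseteq\bigcup_{y\in Y}B_2(y)$. So the result follows by induction from the case $j=1$.
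\end{proof}

Call a vertex $v$ \textit{balanced} if $|N[u]|\leq\theta^4|N[v]|$ for all $u\in B_4(v)$. The next statement is a local version of \ref{mainS}, suitable for induction.

\begin{theorem}\label{localS}
There is a number $K$, depending only on $r$ and $c$, with the following property. If $G$ is $c$-colorable and $S_r$-free, and has a balanced vertex $v$ with $\omega(G[B_2(v)])\leq s$, then $\eta(G)\leq K^s$.
\end{theorem}

\begin{proof}
Define
$$\gamma=\frac{1}{3rcR\theta^8},\qquad \delta=\frac{\gamma}{2cR^5\theta^4}.$$
Let $\kappa$ be given by \ref{container} for $S_r$, $c$ and $\delta$, and put $K=\max(\kappa,2cR/\gamma)$. We use induction on $s$. Let $d=|N[v]|$. By \ref{basic}.1 we may assume that $d\geq 2cR/\gamma$. In particular $v$ has a neighbor, and so $s\geq 2$.

Let $W=B_5(v)$. Since $v$ is balanced, \ref{balls} gives $|W|\leq R^4\theta^4d$. Let $I$ and $L$ be as in \ref{container}, and let $G'=G[L]$. It suffices to show that $\eta(G')\leq K^{s-1}$. We write $N'$ and $B'_j$ for neighborhoods and balls in $G'$. Every $y\in L$ satisfies
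\begin{equation}\tag{$*$}
|N[y]\cap I\cap W|\leq\delta|W|+1\leq\frac{\gamma d}{cR}.
\end{equation}

\claim{1}{$|N'[y]|\leq\gamma d$ for every $y\in L\cap B_3(v)$.}
Since $I$ is a maximum stable set of $G'$, \ref{basic}.2 gives $|N'[y]|\leq c\,|I\cap B'_2(y)|$. The set $B'_2(y)$ lies in $W$, and by \ref{balls} applied in $G'$ it is covered by at most $R$ sets $N'[y']$ with $y'\in L$. So (1) follows from $(*)$.

\bigskip

By \ref{basic}.2 we have $|I\cap B_2(v)|\geq d/c$. Hence, by \ref{balls}, there is $u\in N[v]$ with $|I\cap N[u]|\geq d/(cR)$. Since $N[u]\subseteq W$ and $\gamma<1$, it follows from $(*)$ that $u\notin L$. Let $A=L\cap N(u)$. Then $|A|\geq d/(cR)$. Moreover $A\cup\{u\}\subseteq B_2(v)$, and so $\omega(G[A])\leq s-1$.

An \textit{exit} is an edge of $G'$ with one end in $A$ and the other in $L\setminus A$. The vertex $u$ is mixed on every exit. Take a maximal family of pairwise anticomplete exits, and let $Q$ be the set of their ends in $A$. By \ref{mixed}, $|Q|<r$. For $x\in L$, let $\ell(x)$ be the distance in $G'$ from $x$ to $Q$, which may be infinite.

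\claim{2}{If $x\in A$ and $\ell(x)\geq 4$, then $N'[x]\subseteq A$.}
Otherwise $x$ is an end of an exit. By maximality, this exit meets or is joined by an edge to an exit of the family, and so $\ell(x)\leq 3$. Thus (2) holds.

\claim{3}{There is a balanced vertex $x$ of $G'$ with $B'_2(x)\subseteq A$.}
If some vertex of $A$ has $\ell=\infty$, then by (2) its component in $G'$ lies in $A$, and a vertex of largest degree in that component will do. So we may assume that $\ell$ is finite on $A$. Choose $x\in A$ maximizing $\theta^{\ell(x)}|N'[x]|$.

Suppose first that $\ell(x)\geq 8$. Every $y\in B'_4(x)$ has $\ell(y)\geq\ell(x)-4\geq 4$, and so $B'_4(x)\subseteq A$ by (2). By the choice of $x$, every such $y$ satisfies $|N'[y]|\leq\theta^4|N'[x]|$. Hence $x$ is as required.

Now suppose that $\ell(x)\leq 7$. By (1) and the choice of $x$,
$$|N'[y]|\leq\theta^{7-\ell(y)}\gamma d\qquad\text{for all }y\in A.$$
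For $j\geq 0$ let $A_j=\{z\in A:\ell(z)=j\}$. Applying \ref{balls} in $G'$ to each vertex of $Q$, we can cover $A_j$ by at most $rR^j$ sets $N'[y]$, each of which meets $A_j$. Each of these sets has size at most $\theta^{8-j}\gamma d$. Indeed, if $j\leq 3$, this follows from (1), because $y\in B_3(v)$. If $j\geq 4$, then $y\in A$ by (2), and $\ell(y)\geq j-1$. Consequently
$$|A|\leq\sum_{j\geq 0}rR^j\theta^{8-j}\gamma d=2r\theta^8\gamma d=\frac{2d}{3cR},$$
contrary to $|A|\geq d/(cR)$. Thus (3) holds.

\bigskip

By (3) and the inductive hypothesis, $\eta(G')\leq K^{s-1}$. This establishes \ref{localS}.
\end{proof}

\begin{proof}[Proof of \ref{mainS}]
Let $G$ be $S_r$-free. By \ref{chi}.1, $G$ is $c$-colorable for some $c$ depending only on $r$ and $\omega(G)$. A vertex of largest degree is balanced, and so \ref{localS} applies with $s=\omega(G)$.
\end{proof}

\section{Double stars}

In a $D_r$-free graph a vertex may be mixed on many anticomplete edges, so we cannot expect to cut a piece off completely as in Section 3. We settle for a piece in which every vertex has boundedly many neighbors outside, and prove:

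\begin{theorem}\label{localD}
Fix $r,c\geq 1$. For all $s\geq 1$ and $p\geq 0$ there is a number $k(s,p)$ with the following property. Let $G$ be $c$-colorable and $D_r$-free. Let $A\subseteq V(G)$ be non-empty, with $\omega(G[A])\leq s$, and suppose that every vertex of $A$ has at most $p$ neighbors outside $A$. Then $\eta(G)\leq k(s,p)$.
\end{theorem}

\begin{proof}
We use induction on $s$. By \ref{basic}.1 we can take $k(1,p)=p+1$. Let $s\geq 2$, and define
$$R=c^2r+1,\qquad q=p+cr,\qquad K=100crqR^3,\qquad \delta=\frac{1}{32c(r+1)R^6}.$$
Let $\kappa$ be given by \ref{container} for $D_r$, $c$ and $\delta$. We show that $k(s,p)=\max(K,\kappa\, k(s-1,q))$ works. By \ref{basic}.1 we may assume that every vertex of $G$ has degree at least $K$.

Let $v$ be a vertex of $A$ whose degree $d$ in $G$ is as large as possible. For $Y\subseteq A$ write $W(Y)=A\cap N[Y]$, and note that $|W(Y)|\leq 2d|Y|$.

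\claim{1}{For every $Y\subseteq A$ there is $Y'$ with $Y\subseteq Y'\subseteq A$ and $|Y'|\leq R|Y|$, such that every vertex of $W(Y)$ has at most $q$ neighbors outside $W(Y')$.}
For each $y\in Y$ and all distinct colors $a,b$, apply \ref{private} with $t=r$ to $A\cap N(y)\cap C_a$ and $C_b\setminus N[y]$. The resulting set has at most $r$ members. Otherwise $y$, together with $r+1$ members and $r$ private neighbors of one of them, would induce $D_r$. Let $Y'$ be the union of $Y$ and all these sets. A vertex of $W(Y)$ has at most $r$ neighbors of each color outside $N[Y']$, and at most $p$ neighbors outside $A$. Thus (1) holds.

\bigskip

Let $Y_1=\{v\}$, and for $i=1,2,3$ obtain $Y_{i+1}$ from $Y_i$ by (1). Put $W_i=W(Y_i)$. Then $W_1\subseteq W_2\subseteq W_3\subseteq W_4$, and $|Y_i|\leq R^{i-1}$, and $|W_i|\leq 2dR^{i-1}$.

\claim{2}{Every vertex with a neighbor in $W_1$ has at least $K/2$ neighbors in $W_3$.}
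Suppose that $z$ is adjacent to $x\in W_1$ and has fewer than $K/2$ neighbors in $W_3$. The vertex $x$ has at least $K-q$ neighbors in $W_2$, and at least $K/2-q-1\geq cr$ of them lie outside $N[z]$. Among these choose a stable set $P$ of size $r$. Since $P\cup\{x\}\subseteq W_2$, at most $(r+1)q$ vertices outside $W_3$ have a neighbor in $P\cup\{x\}$. But $z$ has more than $K/2\geq (r+1)q+cr$ neighbors outside $W_3$. So these include a stable set $P'$ of size $r$ anticomplete to $P\cup\{x\}$. Now $\{x,z\}\cup P\cup P'$ induces $D_r$, a contradiction. Thus (2) holds.

\bigskip

Let $I$ and $L$ be as in \ref{container}, with $W=W_4$.

\claim{3}{There is $u\in Y_4$ with $|I\cap A\cap N(u)|\geq d/(8cR^3)$.}
At most $q|W_3|$ edges join $W_3$ to $V(G)\setminus W_4$. Hence, by (2),
$$|N[W_1]\setminus W_4|\leq\frac{2q|W_3|}{K}\leq\frac{4qR^2d}{K}\leq\frac{d}{4c}.$$
On the other hand $|W_1|\geq d-p\geq d/2$, and so $|I\cap N[W_1]|\geq d/(2c)$ by \ref{basic}.2. It follows that $|I\cap W_4|\geq d/(4c)$, and so some $u\in Y_4$ has $|I\cap A\cap N[u]|\geq d/(4cR^3)$. Since $d\geq K\geq 8cR^3$, this gives (3).

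\bigskip

Let $A'=L\cap A\cap N(u)$. By (3), $A'$ is non-empty. Also $A'\subseteq W_4$, and $\omega(G[A'])\leq s-1$ because $u\in A$.

\claim{4}{Every vertex of $A'$ has at most $q$ neighbors in $L\setminus A'$.}
Let $y\in A'$, and suppose that $y$ has at least $cr$ neighbors in $L\setminus N[u]$. Among these choose a stable set $P$ of size $r$. Since $P\cup\{y\}\subseteq L$, the number of vertices of $I\cap A'$ with a neighbor in $P\cup\{y\}$ is at most
$$(r+1)\delta|W_4|\leq\frac{d}{16cR^3}.$$
By (3), at least $d/(16cR^3)\geq r+1$ vertices of $I\cap A'$ have no such neighbor. Let $P'$ consist of $r$ of them, all different from $y$. Then $\{u,y\}\cup P\cup P'$ induces $D_r$, a contradiction.

So $y$ has at most $cr-1$ neighbors in $L\setminus N[u]$. Any other neighbor of $y$ in $L\setminus A'$ either equals $u$ or lies outside $A$. Thus (4) holds.

\bigskip

By (4) and the inductive hypothesis applied to $G[L]$ and $A'$, we have $\eta(G[L])\leq k(s-1,q)$. This establishes \ref{localD}.
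\end{proof}

\begin{proof}[Proof of \ref{mainD}]
Choose $r$ such that $H$ is an induced subgraph of $D_r$, and let $G$ be $H$-free. By \ref{chi}.1, $G$ is $c$-colorable for some $c$ depending only on $r$ and $\omega(G)$. Now apply \ref{localD} with $A=V(G)$, $s=\omega(G)$ and $p=0$.
\end{proof}

\section{Star forests}

The number $\kappa$ in \ref{container} is too large to give a polynomial bound. For star forests we avoid it by building containers for each pair of color classes separately. There are only polynomially many of these, and the number of ways to combine them enters the bound only through its logarithm.

\begin{theorem}\label{localF}
For every $r\geq 1$ there is a polynomial $f$ such that $\eta(G)\leq f(c)$ for every $c$-colorable $F_r$-free graph $G$.
\end{theorem}

\begin{proof}
Let $n=|V(G)|$ and $h=r(r+1)$, and define
$$\varepsilon=\frac{1}{200r^5c^6},\qquad\delta=2r\varepsilon,\qquad\text{so that}\qquad\sqrt\delta=\frac{1}{10r^2c^3}.$$
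Since $\eta(G)\leq n$, we may assume that $\varepsilon n\geq 1$.

\claim{1}{If $A$ and $B$ are subsets of distinct color classes, there is $Y\subseteq A$ with $|Y|<r$ such that every vertex of $A$ has at most $r$ neighbors in $B\setminus N(Y)$.}
Apply \ref{private} with $t=r$. If $|Y|\geq r$, then $r$ members of $Y$, with $r$ private neighbors each, induce $F_r$. Thus (1) holds.

\claim{2}{Let $L$ and $U$ be subsets of distinct color classes, such that every vertex of $L$ has at most $\delta n$ neighbors in $U$. Then at most $3r^2\sqrt\delta\,n$ vertices of $U$ have $r$ or more neighbors in $L$.}
There are at most $\delta n^2$ edges between $L$ and $U$, and so at most $\sqrt\delta\,n$ vertices of $U$ have more than $\sqrt\delta\,n$ neighbors in $L$. Let $U'$ be the set of vertices of $U$ with at least $r$ and at most $\sqrt\delta\,n$ neighbors in $L$. For $x\in U'$, applying (1) to $N(x)\cap L$ and $U$ shows that at most $r\delta n+r\sqrt\delta\,n\leq 2r\sqrt\delta\,n$ vertices of $U$ have a neighbor in $N(x)\cap L$; and $x$ is one of them.

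If $|U'|>2r^2\sqrt\delta\,n$, we can therefore choose greedily $r$ vertices of $U'$, no two of which have a common neighbor in $L$. Together with $r$ neighbors in $L$ for each, they induce $F_r$, a contradiction. Thus (2) holds.

\bigskip

For distinct colors $a,b$, let $A_{ab}\subseteq C_a$ be given by \ref{reps} applied to $C_a$, $C_b$ and $\varepsilon$. Let $\mathcal Y_{ab}$ be the family of subsets of $A_{ab}$ of size less than $r$. Then $|\mathcal Y_{ab}|\leq M$, where
$$M=\bigl((30/\varepsilon)^h+1\bigr)^r.$$
For $Y\in\mathcal Y_{ab}$, let $L_{ab}(Y)$ be the set of vertices of $C_a$ with at most $\delta n$ neighbors in $C_b\setminus N(Y)$.

A \textit{profile} consists of a color $b$ and a choice of $Y_a\in\mathcal Y_{ab}$ for each $a\neq b$. There are at most $cM^c$ profiles. A vertex $x\in C_b$ is \textit{good} for a profile if, for every $a\neq b$, it has fewer than $r$ neighbors in $L_{ab}(Y_a)$. A profile is \textit{rich} if at least $n/(2c^2)$ vertices are good for it.

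\claim{3}{For every maximum stable set $I$ there is a rich profile such that $I\cap C_a\subseteq L_{ab}(Y_a)$ for all $a\neq b$.}
Since $|I|\geq n/c$, there is a color $b$ with $|I\cap C_b|\geq n/c^2$. Let $a\neq b$. By (1), there is $Z_a\subseteq I\cap C_a$ with $|Z_a|<r$ such that every vertex of $I\cap C_a$ has at most $r$ neighbors in $C_b\setminus N(Z_a)$. Replacing each member of $Z_a$ by its representative in $A_{ab}$, we obtain $Y_a\in\mathcal Y_{ab}$ such that $U_a=C_b\setminus N(Y_a)$ differs from $C_b\setminus N(Z_a)$ in at most $r\varepsilon n$ vertices. Every vertex of $I\cap C_a$ has at most $r+r\varepsilon n\leq\delta n$ neighbors in $U_a$, and so $I\cap C_a\subseteq L_{ab}(Y_a)$.

Since $I$ is disjoint from $N(Z_a)$, at most $r\varepsilon n$ vertices of $I\cap C_b$ lie outside $U_a$. By (2), at most $3r^2\sqrt\delta\,n$ vertices of $U_a$ have $r$ or more neighbors in $L_{ab}(Y_a)$. Hence the number of good vertices is at least
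$$\frac{n}{c^2}-c\bigl(r\varepsilon+3r^2\sqrt\delta\bigr)n\geq\frac{n}{c^2}\Bigl(1-\frac1{200}-\frac3{10}\Bigr)\geq\frac{n}{2c^2}.$$
Thus (3) holds.

\bigskip

Let $t=\lceil 2c^2\ln(cM^c)\rceil+1$, and pick $t$ vertices independently and uniformly at random. For a fixed rich profile, the probability that none of them is good is at most $e^{-t/(2c^2)}<1/(cM^c)$. So there is a set $T$ of at most $t$ vertices that contains a good vertex for every rich profile.

Let $X$ be the union of $T$ and all sets of the form $N(x)\cap L_{ab}(Y)$ that have size less than $r$, where $x\in T\cap C_b$, $a\neq b$ and $Y\in\mathcal Y_{ab}$. Then $|X|\leq t(1+rcM)$, which for fixed $r$ is at most a polynomial in $c$.

Let $I$ be a maximum stable set, take a profile as in (3), and let $x\in T$ be good for it. Every neighbor of $x$ in $I$ lies in $N(x)\cap L_{ab}(Y_a)$ for some $a\neq b$, and hence in $X$. So $I\cap N[x]\subseteq X$, and this set is non-empty by \ref{basic}.1. Therefore $X$ is a hitting set. This establishes \ref{localF}.
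\end{proof}

\begin{proof}[Proof of \ref{mainF}]
Choose $r$ such that $H$ is an induced subgraph of $F_r$, and combine \ref{localF} with \ref{chi}.2.
\end{proof}

\section{Trees of radius two}

Step (2) in the proof of \ref{localD} rules out dense pieces that are attached to each other only by a matching. Excluding a general tree of radius two does not rule these out, and in this section we use them to prove \ref{mainT}. As in the shift graphs used by Alon \cite{Alon}, most vertices will be ordered pairs, and the size of a stable set will be governed by a concave quadratic function.

Fix $b\geq 1$, and put $m=2b+1$ and $n=m^2(2bm+1)+1$. Write $[m]=\{1,\dots,m\}$, and let $\Omega=[m]\times[n]$. The \textit{group} $g(p)$ of an index $p\in\Omega$ is its first coordinate. The graph $G_b$ has the following vertices:
\begin{itemize}
\item a vertex $a(p,q)$ for every ordered pair of distinct $p,q\in\Omega$; and
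\item a set $B_{p,j}$ of $b$ vertices for every $p\in\Omega$ and $j\in[m]$.
\end{itemize}
Let $A_{p,j}=\{a(p,q):q\neq p,\ g(q)=j\}$. The \textit{cluster} of $p$ is the union of its two \textit{sides} $\bigcup_jA_{p,j}$ and $\bigcup_jB_{p,j}$, and its \textit{$j$th block} is $A_{p,j}\cup B_{p,j}$. The edges of $G_b$ are as follows:
\begin{itemize}
\item two vertices of one cluster are adjacent exactly when they lie on different sides and in different blocks; and
\item $a(p,q)$ is adjacent to $a(q,p)$, and there are no other edges between clusters.
\end{itemize}

First we check that $G_b$ belongs to the right class.

\begin{theorem}\label{free}
$G_b$ is triangle-free and $T_0$-free.
\end{theorem}

\begin{proof}
Each cluster is bipartite and the edges between clusters form a matching, and so there is no triangle.

\claim{1}{Of any three vertices on one side of a cluster, at most one has a neighbor in the cluster that is non-adjacent to the other two.}
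If one of the three has such a neighbor, then the other two lie in the block of that neighbor, and the vertex itself does not. This can happen for at most one of the three. Thus (1) holds.

\bigskip

Suppose that $G_b$ has an induced copy of $T_0$, with root $x$ in the cluster of $p$. We claim that at least three children of $x$ lie in this cluster, and that two of these have a child in the cluster. Since the children of $x$ in the cluster all lie on one side, this contradicts (1).

If $x\in\bigcup_jB_{p,j}$, then all four children of $x$ lie in the cluster. Two of them have two children each, and each has only one neighbor outside the cluster, so the claim holds. If $x\in\bigcup_jA_{p,j}$, then at least three children of $x$ lie in $\bigcup_jB_{p,j}$. At least two of these have a child, and they have no neighbors outside the cluster, so again the claim holds. This establishes \ref{free}.
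\end{proof}

Together with \ref{free}, the next statement implies \ref{mainT}.

\begin{theorem}\label{large}
$\eta(G_b)>b$.
\end{theorem}

\begin{proof}
A \textit{pattern} $J$ assigns a set $J_p\subseteq[m]$ to each $p\in\Omega$. The pattern of a stable set $I$ is given by $J_p=\{j:I\cap B_{p,j}\neq\emptyset\}$. A pair $\{p,q\}$ of distinct indices is \textit{bad} for $J$ if $J_p\not\subseteq\{g(q)\}$ and $J_q\not\subseteq\{g(p)\}$. Let $\Phi(J)$ be $b\sum_p|J_p|$ minus the number of bad pairs.

\claim{1}{The largest stable set with pattern $J$ has size $\binom{|\Omega|}{2}+\Phi(J)$.}
The vertex $a(p,q)$ has no neighbor in $\bigcup_{j\in J_p}B_{p,j}$ if $J_p\subseteq\{g(q)\}$, and otherwise it is adjacent to all of $B_{p,j}$ for some $j\in J_p$. So a stable set with pattern $J$ contains neither of $a(p,q)$ and $a(q,p)$ if $\{p,q\}$ is bad, and at most one of them in any case. Conversely, we can take all the sets $B_{p,j}$ with $j\in J_p$, and one suitable vertex for each pair that is not bad. Thus (1) holds.

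\bigskip

Let $J$ be a pattern maximizing $\Phi$. Call $p$ \textit{active} if $J_p\neq\emptyset$, and \textit{loyal} if $J_p=\{g(p)\}$.

\claim{2}{There is $i\in[m]$ such that $J_p=\{i\}$ for every active $p$ outside group $i$.}
No index lies in more than $bm$ bad pairs, since otherwise making it inactive would increase $\Phi$. Two active indices of the same group, neither of them loyal, form a bad pair. So each group has at most $bm+1$ active indices that are not loyal.

Suppose that each group has at most $bm$ loyal indices. Then at most $m(2bm+1)$ indices are active, and $\Phi(J)\leq bm^2(2bm+1)<bn$. But making one whole group loyal and all other indices inactive gives the value $bn$, a contradiction.

Hence some group $i$ has more than $bm$ loyal indices. An active index $p$ outside this group with $J_p\neq\{i\}$ would form a bad pair with each of them, which is impossible. Thus (2) holds.

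\claim{3}{For every $i\in[m]$ and every set $Z$ of $b$ indices outside group $i$, some pattern maximizing $\Phi$ assigns $\{i\}$ to each index in $Z$.}
Any permutation of $[m]$, applied to the groups and the blocks simultaneously, gives an automorphism of $G_b$. So we may assume that $i$ is as in (2). Consider the patterns that agree with $J$ on group $i$, and assign $\{i\}$ or $\emptyset$ to every other index. By (2), $J$ is one of them. For these patterns, no pair with exactly one index in group $i$ is bad, and every pair of active indices outside group $i$ is bad. So if $z$ indices outside group $i$ are active, then $\Phi$ equals a constant plus $bz-\binom z2$. This is maximized at $z=b$, whichever $b$ indices are chosen. Thus (3) holds.

\bigskip

Now let $X$ be a set of at most $b$ vertices. Since $m>2b$, there is $i\in[m]$ such that no vertex of $X$ lies in a cluster of group $i$, or in the $i$th block of any cluster. Let $Z$ be a set of $b$ indices outside group $i$ whose clusters cover $X$. By (1) and (3), there is a maximum stable set $I$ whose pattern assigns $\{i\}$ to each $p\in Z$. For such $p$, the set $I$ meets the cluster of $p$ only in its $i$th block. Hence $I\cap X=\emptyset$, and so $X$ is not a hitting set. This establishes \ref{large}.
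\end{proof}

Our results do not decide \ref{conj} for every tree of radius two. For instance, we do not know whether it holds for the tree whose root has two children, or three children, each adjacent to $r\geq 2$ leaves. With four or more such children it fails, by \ref{mainT}.

\end{document}
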